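\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{RE}[theorem]{Remark}
\newtheorem{DE}[theorem]{Definition}
\newtheorem{QU}[theorem]{Question}
\newtheorem{CN}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cuboid}{\mathrm{cuboid}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}

\title{Cube-ideal sets, distributive lattices, and the recognition of ideal clutters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
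A set $S\subseteq\{0,1\}^n$ is \emph{cube-ideal} if its convex hull is cut out of the unit hypercube by generalized set covering inequalities, or equivalently, if its \emph{cuboid} is an ideal clutter. Recognizing ideal clutters is co-NP-complete, and it has been open whether cube-ideal sets can be recognized in time polynomial in $n$ and $|S|$.

We prove three results. First, cube-ideal sets can be recognized in polynomial time, and so can cuboids with the packing property. Secondly, if $S$ is cube-ideal, then at most $|S|^{15}$ points satisfy all of its valid generalized set covering inequalities with one or two variables. This bound drives the algorithm, and it implies that $\conv(S)$ has polynomially many facets. Finally, the idealness of an arbitrary clutter can be tested in time quasi-polynomial in the size of the clutter and its blocker.

The proofs build on the geometric approach of Abdi, Cornu\'ejols and Superdock to clean tangled clutters, in which the center of the hypercube is perturbed in the directions permitted by the minimum covers.
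\end{abstract}

\section{Introduction}

Let $V$ be a finite set of \emph{elements}. A \emph{clutter} over ground set $V$ is a collection $\cC$ of pairwise incomparable subsets of $V$, called its \emph{members}. A set meeting all members is a \emph{cover}. The least size of a cover is denoted $\tau(\cC)$, and the inclusion-wise minimal covers form the \emph{blocker} $b(\cC)$. For disjoint $I,J\subseteq V$, \emph{deleting} $I$ and \emph{contracting} $J$ produces the \emph{minor} $\cC\setminus I/J$. Its ground set is $V-(I\cup J)$, and its members are the minimal sets of the form $C-J$ with $C\in\cC$ disjoint from $I$. Taking the blocker is an involution that exchanges deletion and contraction (see~\cite{Cornuejols}).

The clutter $\cC$ is \emph{ideal} if every vertex of
$$Q(\cC):=\{x\in\mathbb{R}^V_+ : x(C)\geq 1 \text{ for all } C\in\cC\}$$
is integral, where $x(C):=\sum_{v\in C}x_v$. Minors and blockers of ideal clutters are ideal~\cite{Seymour77,Lehman79}. A clutter \emph{packs} if it has $\tau(\cC)$ pairwise disjoint members, and it has the \emph{packing property} if all of its minors pack. The packing property implies idealness~\cite{Lehman90,CGM}. By convention, the clutters $\emptyset$ and $\{\emptyset\}$ are ideal and pack.

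Write $[n]:=\{1,\ldots,n\}$, and identify each point of $\{0,1\}^n$ with its support. For $B\subseteq[n]$, let $\bar B:=\{\bar i:i\in B\}$ be a disjoint copy of $B$. The \emph{cuboid} of $S\subseteq\{0,1\}^n$, denoted $\cuboid(S)$, is the clutter over $[n]\cup\overline{[n]}$ with members
$$C_p:=\{i:p_i=1\}\cup\{\bar i:p_i=0\},\qquad p\in S.$$
A \emph{generalized set covering (GSC) inequality} is one of the form
$$\sum_{i\in I}x_i+\sum_{j\in J}(1-x_j)\geq 1,\qquad I,J\subseteq[n] \text{ disjoint};$$
it has $|I|+|J|$ \emph{variables}.

\begin{DE}[\cite{ACGL}]
A set $S\subseteq\{0,1\}^n$ is \emph{cube-ideal} if $\conv(S)$ can be described by $\0\leq x\leq\1$ and GSC inequalities.
\end{DE}

\begin{theorem}[\cite{ACGL}]\label{equiv}
$S$ is cube-ideal if, and only if, $\cuboid(S)$ is an ideal clutter.
\end{theorem}

The cycle space of a graph is cube-ideal~\cite{BG}, as is the set of its strongly connected orientations (see~\cite{ACDD}). Cuboids are special, but they retain much of the difficulty of the general theory: the $\tau=2$ Conjecture, the Replication Conjecture and the $f$-Flowing Conjecture all have equivalent formulations in terms of cuboids~\cite{ACGL}.

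\subsection{Recognizing cube-ideal sets}

Ding, Feng and Zang~\cite{DFZ} proved that it is co-NP-complete to decide whether a clutter, given by its list of members, is ideal. The corresponding question for cuboids goes back to Abdi, Cornu\'ejols, Guri\v{c}anov\'a and Lee~\cite{ACGL}.\footnote{The question is restated here from memory and is not a quotation.}

\begin{QU}\label{question}
Given $S\subseteq\{0,1\}^n$ as a list of points, can one decide in time polynomial in $n$ and $|S|$ whether $S$ is cube-ideal?
\end{QU}

The known tools do not give such an algorithm. Cube-idealness is equivalent to the idealness of $2^n$ \emph{induced clutters}, one for each point of the hypercube~\cite{ACGL}, and every clutter is an induced clutter of some set. Moreover, Abdi, Cornu\'ejols, Guenin and Tun\c{c}el~\cite{ACGT} showed that exponentially many queries are needed if the cuboid is accessed through a filter oracle. Their hard instances have nearly $2^n$ points, so they leave Question~\ref{question} open. Our first result answers it.

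\begin{theorem}[proved in \S\ref{sec:algorithm}]\label{main}
Given a nonempty set $S\subseteq\{0,1\}^n$, each of the following can be decided in time polynomial in $n$ and $|S|$:
\begin{enumerate}[(i)]
\item whether $S$ is cube-ideal,
\item whether $\cuboid(S)$ has the packing property.
\end{enumerate}
\end{theorem}

The algorithms are deterministic. They are not practical, as our analysis gives the running time $|S|^{91}n^{O(1)}$. In \S\ref{sec:signed} we deduce that ideal $0,\pm1$ matrices can be recognized in time polynomial in the size of the matrix and the number of its $0$--$1$ solutions.

\subsection{The closure of a cube-ideal set}

Theorem~\ref{main} holds because a cube-ideal set fills a large part of an easily computed superset.

\begin{DE}
The \emph{closure} of a nonempty set $S\subseteq\{0,1\}^n$, denoted $\cl(S)$, consists of the points of $\{0,1\}^n$ that satisfy every GSC inequality that is valid for $S$ and has at most two variables.
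\end{DE}

Our second result is the following.

\begin{theorem}[proved in \S\ref{sec:closure}]\label{closure}
Every nonempty cube-ideal set $S$ satisfies $|\cl(S)|\leq|S|^{15}$.
\end{theorem}

Let us describe the origin of the proof. Suppose no coordinate is constant on $S$. Then the valid GSC inequalities with two variables correspond to minimum covers of $\cuboid(S)$. Abdi, Cornu\'ejols and Superdock~\cite{ACS} studied the graph formed by the minimum covers, for the wider class of \emph{clean tangled} clutters. They showed that the members meeting every minimum cover exactly once, the \emph{core}, are encoded by a set of $0$--$1$ points with one coordinate for each connected component of this graph. They then showed that $\frac12\1$ can be pushed along any one of these coordinates without leaving the convex hull of that set, which is therefore full-dimensional. For cube-ideal sets, Abdi, Cornu\'ejols, Dadush and Dalirrooyfard~\cite{ACDD} perturbed all coordinates at once, and concluded that $|S|$ is exponential in the number of components. In particular, if $S$ is cube-ideal and $\cl(S)=\{0,1\}^n$, then $|S|\geq 2^{0.0817n}$. In this special case their constant is better than ours. They also observed that the inequalities with two variables define a preorder on the coordinates.

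These results count components, but a single component can be arbitrarily large and complicated. We perturb the center \emph{inside} the components too. After a normalization, $\cl(S)$ is the distributive lattice of the down-sets of a poset on $[n]$, and $\frac12\1$ can be pushed a third of the way to every down-set. Applying~\cite{ACDD} to the antichains of this poset shows that its width is $O(\log|S|)$. This gives only the quasi-polynomial bound $|\cl(S)|\leq(n+1)^{O(\log|S|)}$. To obtain a polynomial bound, we view a point of $S$ as a noisy copy of a random down-set, and measure the information it carries using the Central Element Theorem of Linial and Saks~\cite{LS}.

Two examples show the limits of Theorem~\ref{closure}. If $S\subseteq\{0,1\}^n$ is the cycle space of a $3$-edge-connected cubic graph, then $|S|=2^{n/3+1}$ and $\cl(S)=\{0,1\}^n$, so the exponent $15$ cannot be lowered below $3$. If $S$ is the cocycle space of the projective geometry $PG(k-1,2)$, then $\cuboid(S)$ is clean and tangled~\cite{ACS}, yet $|\cl(S)|=2^{|S|-1}$. So idealness cannot be weakened to cleanness.

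\subsection{Clutters with a small blocker}

A \emph{delta} is a clutter with ground set $\{a_1,\ldots,a_m\}$, $m\geq3$, and members $\{a_1,a_2\},\ldots,\{a_1,a_m\}$ and $\{a_2,\ldots,a_m\}$. Deltas are non-ideal and equal to their own blockers. A clutter is \emph{minimally non-ideal (mni)} if it is non-ideal and all of its proper minors are ideal. Our third result applies the same perturbation to mni clutters. Throughout, $\log$ has base two.

\begin{theorem}[proved in \S\ref{sec:blocker}]\label{blocker}
The following statements hold:
\begin{enumerate}[(i)]
\item If $\cK$ is an mni clutter with $m$ elements and is not a delta, then $|\cK|+|b(\cK)|\geq 2^{m^{1/9}}$.
\item Given a clutter $\cC$ with $n$ elements and its blocker, one can decide whether $\cC$ is ideal in time $(nN)^{O(\log^9N)}$, where $N:=|\cC|+|b(\cC)|\geq2$.
\end{enumerate}
\end{theorem}

The blocker can itself be computed within this time~\cite{FK}, so it need not be supplied. Thus the hardness result of~\cite{DFZ} cannot hold for clutters whose blockers have polynomial size, unless every problem in NP has a quasi-polynomial algorithm.

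\subsection{Outline of the paper}

We prove Theorem~\ref{closure} in \S\ref{sec:closure}, and apply it there to the facets of a cube-ideal polytope. In \S\ref{sec:algorithm} we recall Lehman's theorem, prove Theorem~\ref{main}, and give the application to $0,\pm1$ matrices. Theorem~\ref{blocker} is proved in \S\ref{sec:blocker}. Open problems are collected in \S\ref{sec:future}.

\section{The closure of a cube-ideal set}\label{sec:closure}

In this section we put a cube-ideal set in a normal form, establish an inequality about random down-sets, and combine the two to prove Theorem~\ref{closure}.

\subsection{Upright sets}

Let $S\subseteq\{0,1\}^n$ with $|S|\geq2$. Two coordinates $i,j$ are \emph{duplicates} if $x_i=x_j$ holds on all of $S$, or $x_i+x_j=1$ does. The set $S$ is \emph{simple} if it has neither constant coordinates nor duplicates. A \emph{simplification} of $S$ is a simple set obtained by repeatedly dropping a constant coordinate, or one of two duplicates.

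\begin{RE}\label{simplify}
Let $S'$ be a simplification of $S$. Then $|S'|=|S|$ and $|\cl(S')|=|\cl(S)|$. Moreover, $S'$ is cube-ideal if, and only if, $S$ is.
\end{RE}
\begin{proof}
The dropped coordinates are recovered from the others by equations of the form $x_i=0$, $x_i=1$, $x_i=x_j$ or $x_i+x_j=1$. Within the hypercube, each equation is equivalent to one or two GSC inequalities with at most two variables. Hence $|S'|=|S|$, the equations hold on $\cl(S)$, and $S$ is cube-ideal if $S'$ is.

Substitute the equations into a valid GSC inequality for $S$ with at most two variables. On $0$--$1$ points, the result is either always true or equivalent to such an inequality for $S'$. Thus dropping the coordinates maps $\cl(S)$ bijectively to $\cl(S')$.

Finally, dropping coordinate $i$ amounts to contracting $i$ and $\bar i$ in the cuboid. By Theorem~\ref{equiv}, $S'$ is cube-ideal if $S$ is.
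\end{proof}

To \emph{twist} $S$ by $q\in\{0,1\}^n$ is to replace $x_i$ by $1-x_i$ for every $i\in q$. Twisting relabels the elements of the cuboid, and it maps GSC inequalities to GSC inequalities with the same variables. It therefore preserves cube-idealness, the packing property of the cuboid, and $|\cl(S)|$.

\begin{DE}
A simple set is \emph{upright} if each of its valid GSC inequalities with two variables has the form $x_i+(1-x_j)\geq1$, that is, $x_i\geq x_j$.
\end{DE}

A point of a simple set $S$ is a \emph{core point} if it satisfies with equality every valid GSC inequality with two variables. The name follows~\cite{ACS,ACDD}.

\begin{LE}\label{twist}
Let $S$ be a simple set. If $S$ is cube-ideal, then it has a core point. If $q$ is a core point, then twisting $S$ by $q$ gives an upright set.
\end{LE}
\begin{proof}
As no coordinate is constant, every valid GSC inequality has at least two variables. So if $S$ is cube-ideal, then $\frac12\1$ is a convex combination of points of $S$. Every valid GSC inequality with two variables is tight at $\frac12\1$, and hence at each point with a positive coefficient in this combination. Such a point is a core point.

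After twisting by a core point, the valid GSC inequalities with two variables are tight at $\0$. Each of them therefore has exactly one term of the form $1-x_j$.
\end{proof}

Let $S$ be upright. Write $i\preceq j$ if $p_i\geq p_j$ for all $p\in S$. Since $S$ has no duplicates, this is a partial order on $[n]$, which we denote $P(S)$. A \emph{down-set} of a poset is a subset that contains $i$ whenever it contains some $j\succeq i$. Let $d(P)$ be the number of down-sets of a poset $P$. By the definition of an upright set,
$$\cl(S)=\{U\subseteq[n]: U\text{ is a down-set of }P(S)\},\qquad\text{so}\qquad |\cl(S)|=d(P(S)).$$

\begin{RE}\label{listing}
Let $P$ be a finite poset.
\begin{enumerate}[(i)]
\item $P$ has exactly $d(P)$ antichains, and each has size at most $\log d(P)$.
\item Given $t\geq1$, in time $t\,(|P|+\log t)^{O(1)}$ one can either list all down-sets and antichains of $P$, or determine that $d(P)>t$.
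\end{enumerate}
\end{RE}
\begin{proof}
{\bf (i)} Mapping a down-set to its set of maximal elements is a bijection onto the antichains, and every subset of an antichain is an antichain. {\bf (ii)} Every down-set is reached from $\emptyset$ by repeatedly adding a minimal element of the complement. Run a graph search with these moves, and stop if $t+1$ down-sets are found.
\end{proof}

The next lemma is the perturbation of the center described in the introduction.

\begin{LE}\label{push}
Let $S$ be an upright cube-ideal set, and let $U$ be a down-set of $P(S)$. Then $\frac13(\1+\chi_U)\in\conv(S)$.
\end{LE}
\begin{proof}
Let $x:=\frac13(\1+\chi_U)\in\{\frac13,\frac23\}^n$. It suffices to check that $x$ satisfies every valid GSC inequality. None has fewer than two variables. One with two variables reads $x_i\geq x_j$ for some $i\preceq j$, and holds because $U$ is a down-set. One with three or more variables holds because each of its terms is at least $\frac13$.
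\end{proof}

\subsection{Random down-sets}

We use the basic properties of entropy $H$ and mutual information $I$, measured with natural logarithms (see~\cite{CT}). Let $h(t):=-t\ln t-(1-t)\ln(1-t)$.

\begin{LE}\label{bit}
The following statements hold:
\begin{enumerate}[(i)]
\item Let $Y,Z$ be $\{0,1\}$-valued random variables with $\Pr(Y=1)=t\in(0,1)$, $\Pr(Z=1\mid Y=1)=\alpha$ and $\Pr(Z=1\mid Y=0)=\beta$. Then $I(Y;Z)\geq 2t(1-t)(\alpha-\beta)^2$.
\item If $\frac16\leq t\leq\frac56$, then $h(t)\leq\frac{10}{3}t(1-t)$.
\end{enumerate}
\end{LE}
\begin{proof}
{\bf (i)} As $h''\leq-4$, the function $h(u)+2u^2$ is concave. Hence
$$I(Y;Z)=h\big(t\alpha+(1-t)\beta\big)-t\,h(\alpha)-(1-t)h(\beta)\geq2t(1-t)(\alpha-\beta)^2.$$
{\bf (ii)} The function
$$\frac{h(t)}{t(1-t)}=\int_0^1\left(\frac1{1-u(1-t)}+\frac1{1-ut}\right)du$$
is convex and symmetric about $\frac12$. Its maximum on $[\frac16,\frac56]$ is therefore its value at $\frac16$, which is $\frac65\ln6+6\ln\frac65<3.25$.
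\end{proof}

We need the Central Element Theorem.

\begin{theorem}[Linial and Saks~\cite{LS}]\label{central}
Let $\delta:=(3-\log5)/4$. Every nonempty finite poset has an element such that the fraction of down-sets containing it lies between $\delta$ and $1-\delta$.
\end{theorem}

Note that $\delta>0.169>\frac16$.

\begin{LE}\label{information}
Let $P$ be a finite poset and $Y$ a uniformly random down-set of $P$. Let $X$ be a random subset of $P$ such that for every $i\in P$ and every down-set $U$,
$$\Pr(i\in X\mid Y=U)=\begin{cases}\frac23&\text{if } i\in U,\\ \frac13&\text{if } i\notin U.\end{cases}$$
Then $I(Y;X)\geq\frac1{15}\ln d(P)$.
\end{LE}

No independence between the events $i\in X$ is assumed.

\begin{proof}
We use induction on $|P|$. If $P$ is empty, then $d(P)=1$ and there is nothing to prove. Otherwise, by Theorem~\ref{central}, there is an $i\in P$ such that $t:=\Pr(i\in Y)$ lies in $[\frac16,\frac56]$. Let $Y_i$ and $X_i$ be the indicators of $i\in Y$ and $i\in X$. Since $Y_i$ is a function of $Y$, the chain rule gives
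$$I(Y;X)=I(Y_i;X)+I(Y;X\mid Y_i).$$

\setcounter{claim}{0}
\begin{claim}
$I(Y_i;X)\geq\frac1{15}h(t)$.
\end{claim}
\begin{cproof}
We have $\Pr(X_i=1\mid Y_i=1)=\frac23$ and $\Pr(X_i=1\mid Y_i=0)=\frac13$. By Lemma~\ref{bit},
$$I(Y_i;X)\geq I(Y_i;X_i)\geq\tfrac29\,t(1-t)\geq\tfrac29\cdot\tfrac3{10}\,h(t)=\tfrac1{15}h(t).\qedhere$$
\end{cproof}

\begin{claim}
$I(Y;X\mid Y_i)\geq\frac1{15}\big(\ln d(P)-h(t)\big)$.
\end{claim}
\begin{cproof}
Let $P_1:=P-\{j:j\preceq i\}$ and $P_0:=P-\{j:j\succeq i\}$. The map $U\mapsto U\cap P_1$ is a bijection from the down-sets of $P$ containing $i$ to the down-sets of $P_1$. Likewise, $U\mapsto U\cap P_0$ is a bijection from those avoiding $i$ to the down-sets of $P_0$. Hence $d(P_1)=t\,d(P)$ and $d(P_0)=(1-t)d(P)$.

Fix $a\in\{0,1\}$ and condition on $Y_i=a$. Then $Y\cap P_a$ is a uniformly random down-set of $P_a$, and it determines $Y$. So the pair $(Y\cap P_a,X\cap P_a)$ satisfies the hypothesis of the lemma for $P_a$. By induction,
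$$I(Y;X\mid Y_i=a)\geq I(Y\cap P_a;X\cap P_a\mid Y_i=a)\geq\tfrac1{15}\ln d(P_a).$$
The claim follows by averaging, as $t\ln d(P_1)+(1-t)\ln d(P_0)=\ln d(P)-h(t)$.
\end{cproof}

Adding the two claims completes the induction step.
\end{proof}

\subsection{Proof of Theorem~\ref{closure}}

If $|S|=1$, then $\cl(S)=S$. Otherwise, by Remark~\ref{simplify} and Lemma~\ref{twist}, we may assume that $S$ is upright. By Lemma~\ref{push}, for every down-set $U$ of $P(S)$ there is a probability distribution $\mu_U$ on $S$ with mean $\frac13(\1+\chi_U)$. Choose a down-set $Y$ uniformly at random, and then choose $X\in S$ according to $\mu_Y$. Lemma~\ref{information} applies to this pair, so
$$\ln|S|\geq H(X)\geq I(Y;X)\geq\tfrac1{15}\ln d(P(S))=\tfrac1{15}\ln|\cl(S)|,$$
as required.\qed

\subsection{An application to facets}

\begin{theorem}\label{facets}
Let $S\subseteq\{0,1\}^n$ be a nonempty cube-ideal set. Then $\conv(S)$ has at most $2n+|S|^{30}$ facets, and a linear description of it can be computed in time polynomial in $n$ and $|S|$.
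\end{theorem}
\begin{proof}
We may assume that $|S|\geq2$. Simplifying and twisting replace $\conv(S)$ by an affinely isomorphic polytope, and both can be carried out and undone in polynomial time. So we may assume that $S$ is upright.

Then $\conv(S)$ is described by $\0\leq x\leq\1$ and the valid GSC inequalities whose pair $(I,J)$ is inclusion-wise minimal. For such a pair, $I$ and $J$ are antichains of $P(S)$. Indeed, let $i\prec j$. If $i,j\in I$, then $j$ can be removed without losing validity, and if $i,j\in J$, then $i$ can. By Theorem~\ref{closure} and Remark~\ref{listing}, there are at most $|S|^{30}$ pairs of antichains, and they can be listed in polynomial time. We keep the disjoint pairs that give valid inequalities.
\end{proof}

\section{Recognizing cube-ideal sets}\label{sec:algorithm}

In this section we show that the minimal obstructions to idealness and to the packing property lie among a few small minors of the cuboid. We then prove Theorem~\ref{main} by inspecting these minors.

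\subsection{A primer on minimal obstructions}

We rely on the following form of Lehman's theorem (see also~\cite{Seymour90} and~\cite[Chapter~4]{Cornuejols}).

\begin{theorem}[Lehman~\cite{Lehman90}]\label{lehman}
Let $\cK$ be an mni clutter with $m$ elements that is not a delta, and let $r$ be the minimum size of a member. Then $r\cdot\tau(\cK)>m$. Moreover, $\cK$ has exactly $m$ members of size $r$, their incidence matrix is nonsingular, and every element lies in exactly $r$ of them.
\end{theorem}

Since $\tau(\cK)\leq m$, we have $r\geq2$ in this theorem. Call a clutter $\cK\notin\{\emptyset,\{\emptyset\}\}$ with $m$ elements \emph{deficient} if it is a delta, or if $r\cdot\tau(\cK)>m$ where $r$ is the minimum size of a member.

\begin{RE}\label{deficient}
Every mni clutter is deficient, and every deficient clutter is non-ideal.
\end{RE}
\begin{proof}
The first part is immediate from Theorem~\ref{lehman}. For the second, deltas are non-ideal. In the other case, $\frac1r\1$ lies in $Q(\cK)$ and has coordinate sum $m/r<\tau(\cK)$, while every integral point of $Q(\cK)$ has coordinate sum at least $\tau(\cK)$.
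\end{proof}

An element $v$ \emph{dominates} another element $u$ if every member containing $u$ contains $v$. A clutter is \emph{irredundant} if it has at least two elements and no element dominates another. An irredundant clutter has at least one member, and none of its elements lies in all members or in no member. A clutter is \emph{minimally non-packing (mnp)} if it does not pack but all of its proper minors do.

\begin{LE}\label{irredundant}
Every mni clutter and every mnp clutter is irredundant.
\end{LE}
\begin{proof}
Clutters with at most one element are ideal and pack. In a delta, every element is the intersection of two members, so deltas are irredundant. Let $\cK$ be any other mni clutter, and suppose $v$ dominates $u$. By Theorem~\ref{lehman}, $u$ and $v$ lie in the same number of minimum size members, and hence in the same ones. This contradicts nonsingularity.

Now let $\cK$ be mnp, and suppose $v$ dominates $u$. Then neither $\emptyset$ nor $\{u\}$ is a member. The minor $\cK/u$ packs, and $\tau(\cK/u)\geq\tau(\cK)$. So $\cK$ has $\tau(\cK)$ members that are pairwise disjoint outside $u$. If two of them contained $u$, then both would contain $v$. They are therefore pairwise disjoint, and $\cK$ packs, a contradiction.
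\end{proof}

\subsection{The irredundant minors of a cuboid}

\begin{LE}\label{simplify-packing}
Let $S'$ be a simplification of $S$. Then $\cuboid(S')$ has the packing property if, and only if, $\cuboid(S)$ does.
\end{LE}
\begin{proof}
$\cuboid(S')$ is obtained from $\cuboid(S)$ by repeatedly contracting an element $v$ that lies in all members, in no member, or in the same members as another element $u$. Let $\cC$ be a clutter with such an element. By Lemma~\ref{irredundant}, it suffices to show that every irredundant minor $\cK$ of $\cC$ is isomorphic to a minor of $\cC/v$.

If $v$ lies in all members, then it can be neither kept nor deleted in forming $\cK$, so it is contracted. If $v$ lies in no member, then it is not kept, and deleting it is the same as contracting it. In the last case, $u$ and $v$ are not both kept. By symmetry, we may assume that $v$ is not kept, and that if either of $u,v$ is deleted then $u$ is. (If one is deleted, the other lies in no remaining member, so it is not kept.) Once $u$ is deleted, deleting $v$ is the same as contracting it. So in every case we may take $v$ to be contracted.
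\end{proof}

Let $S$ be upright. Take down-sets $L\subseteq U$ of $P(S)$ and antichains $A,B\subseteq U-L$. Let $\cK(L,U,A,B)$ be the minor of $\cuboid(S)$ obtained by deleting $([n]-U)\cup\bar L$, keeping $A\cup\bar B$, and contracting the remaining elements. Its members are the minimal sets in
$$\{C_p\cap(A\cup\bar B):p\in S,\ L\subseteq p\subseteq U\}.$$
We call these minors the \emph{test minors} of $S$.

\begin{LE}\label{test}
Let $S$ be an upright set, and let $d:=|\cl(S)|$. Then $S$ has at most $d^4$ test minors, each with at most $2\log d$ elements. Every irredundant minor of $\cuboid(S)$ is a test minor.
\end{LE}
\begin{proof}
The two bounds follow from Remark~\ref{listing}~(i). Let $\cK$ be an irredundant minor. Write its ground set as $A\cup\bar B$, and the set of deleted elements as $I\cup\bar J$, where $A,B,I,J\subseteq[n]$. Let $L$ be the smallest down-set containing $J$, and let $U$ be the largest down-set disjoint from $I$. Every $p\in S$ is a down-set, so
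$$C_p\cap(I\cup\bar J)=\emptyset\quad\Longleftrightarrow\quad L\subseteq p\subseteq U.$$
The members of $\cK$ are therefore the minimal sets $C_p\cap(A\cup\bar B)$ with $p\in S$ and $L\subseteq p\subseteq U$.

Since $\cK$ has a member, $L\subseteq U$. Since no element of $\cK$ lies in all members or in none, $A,B\subseteq U-L$. Finally, let $i\prec j$. If $i,j\in A$, then $i$ dominates $j$, and if $i,j\in B$, then $\bar j$ dominates $\bar i$. So $A$ and $B$ are antichains, and $\cK=\cK(L,U,A,B)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

If $|S|=1$, both answers are yes. Otherwise, run the following algorithm.
\begin{enumerate}
\item Replace $S$ by a simplification.
\item Look for a core point. If there is none, \emph{reject}. Otherwise, twist $S$ by one.
\item Compute $P(S)$. If it has more than $|S|^{15}$ down-sets, \emph{reject}. Otherwise, list its down-sets and antichains.
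\item If some test minor is deficient, \emph{reject}. Otherwise, \emph{accept}.
\end{enumerate}

\setcounter{claim}{0}
\begin{claim}
The algorithm accepts if, and only if, $S$ is cube-ideal.
\end{claim}
\begin{cproof}
Simplifying and twisting do not affect cube-idealness, and after Step~2 the set is upright by Lemma~\ref{twist}. Suppose $S$ is cube-ideal. It survives Step~2 by Lemma~\ref{twist}, and Step~3 by Theorem~\ref{closure}. All minors of its cuboid are ideal, so it is accepted in Step~4 by Remark~\ref{deficient}.

Suppose $S$ is not cube-ideal and reaches Step~4. By Theorem~\ref{equiv}, $\cuboid(S)$ has an mni minor. This is a test minor by Lemmas~\ref{irredundant} and~\ref{test}, and it is deficient by Remark~\ref{deficient}. So $S$ is rejected.
\end{cproof}

\begin{claim}
The algorithm runs in time $|S|^{91}n^{O(1)}$.
\end{claim}
\begin{cproof}
Steps 1 and 2 only inspect pairs of coordinates, and Step~3 is covered by Remark~\ref{listing}~(ii). In Step~4 we have $|S|\leq d\leq|S|^{15}$, where $d:=|\cl(S)|$. A test minor has at most $|S|$ members and can be formed in time $|S|^2n^{O(1)}$. Its ground set has at most $d^2$ subsets by Lemma~\ref{test}. So exhaustive search finds its covering number, and decides whether it is deficient, in time $d^2|S|n^{O(1)}$. There are at most $d^4$ test minors, for a total of $d^6|S|n^{O(1)}$.
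\end{cproof}

This proves {\bf (i)}. For {\bf (ii)}, run the same algorithm. If it rejects, then the cuboid is non-ideal, so it does not have the packing property. Suppose it accepts. By Lemmas~\ref{irredundant}, \ref{simplify-packing} and~\ref{test}, the cuboid has the packing property if, and only if, every test minor packs.

Let $\cK\neq\{\emptyset\}$ be a test minor. For a subset $Z$ of its ground set, let $\nu(Z)$ be the maximum number of pairwise disjoint members contained in $Z$. Then $\nu(Z)=0$ if $Z$ contains no member, and otherwise
$$\nu(Z)=1+\max\{\nu(Z-C):C\in\cK,\ C\subseteq Z\}.$$
This recursion decides whether $\cK$ packs in time $d^2|S|n^{O(1)}$, which proves (ii).\qed

\subsection{Ideal $0,\pm1$ matrices and an application}\label{sec:signed}

Each row of a $0,\pm1$ matrix $M$ with $n$ columns defines a GSC inequality, in which $I$ indexes the $+1$ entries and $J$ the $-1$ entries. Let $R(M)$ be the set of points of $[0,1]^n$ satisfying these inequalities. This is the linear relaxation of a formula in conjunctive normal form, and $M$ is \emph{ideal} if all vertices of $R(M)$ are integral (see~\cite{Hooker,Cornuejols}). Recognizing ideal $0,\pm1$ matrices is co-NP-hard, already when there is no $-1$ entry~\cite{DFZ}. The next result shows that hard instances must have many solutions.

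\begin{theorem}
Given a $0,\pm1$ matrix $M$, one can decide whether it is ideal in time polynomial in the size of $M$ and the cardinality of $S:=R(M)\cap\{0,1\}^n$. The set $S$ need not be given.
\end{theorem}
\begin{proof}
We may assume that $R(M)\neq\emptyset$. Run a depth-first search that fixes $x_1,x_2,\ldots$ to $0$ or $1$ in turn, using linear programming to visit only the partial assignments that define a nonempty face of $R(M)$. If a proper partial assignment has no such extension by one variable, then its face contains no integral point, and we stop and report that $M$ is not ideal. Up to that moment, every visited assignment either lies on the current search path or extends to a point of $S$. So at most $(n+1)(|S|+1)$ assignments are visited.

If the search finishes, it has listed $S$, which is nonempty. Now $M$ is ideal if, and only if, $R(M)=\conv(S)$. This requires $S$ to be cube-ideal, which we test by Theorem~\ref{main}. If it is, we compute a description of $\conv(S)$ by Theorem~\ref{facets}, and use linear programming to check that each of its inequalities is valid for $R(M)$.
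\end{proof}

\section{Clutters with a small blocker}\label{sec:blocker}

In this section we prove Theorem~\ref{blocker}. The point $\frac1r\1$ takes over the role of the center, and the minimum size members take over the role of the minimum covers.

\subsection{Proof of Theorem~\ref{blocker} (i)}

Let $\cK$ be an mni clutter over ground set $V$ that is not a delta. Let $m:=|V|$ and $N:=|\cK|+|b(\cK)|$, and let $r$ be the minimum size of a member. The blocker of $\cK$ is also mni and not a delta, so we may assume that $r\leq\tau(\cK)$. Call the members of size $r$ \emph{short}.

The first claim is a standard estimate (see~\cite{FK}).

\setcounter{claim}{0}
\begin{claim}
$r\leq\log N$.
\end{claim}
\begin{cproof}
For every $Z\subseteq V$, either $Z$ contains a member or $V-Z$ contains a minimal cover. Choosing $Z$ uniformly at random gives $1\leq|\cK|2^{-r}+|b(\cK)|2^{-\tau(\cK)}\leq N2^{-r}$.
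\end{cproof}

\begin{claim}
There are $k\geq m/r^4$ pairwise disjoint short members $C_1,\ldots,C_k$ whose union $W$ contains no other short member. Moreover, $W\neq V$.
\end{claim}
\begin{cproof}
By Theorem~\ref{lehman}, there are $m$ short members, and each meets at most $r^2$ short members. Call two short members \emph{close} if some short member meets both. Each short member is close to at most $r^4$ short members, itself included. So we can greedily choose $k\geq m/r^4$ of them, no two close. They are pairwise disjoint. A short member inside their union meets only one of them, and hence equals it.

Every element lies in $r\geq2$ short members, so the short members are not all pairwise disjoint. Thus $W\neq V$.
\end{cproof}

\begin{claim}
$\ln N\geq 2k\varepsilon^2$, where $\varepsilon:=\frac1r-\frac1{r+1}$.
\end{claim}
\begin{cproof}
The minor $\cK':=\cK\setminus(V-W)$ is proper, and so it is ideal. Its members other than $C_1,\ldots,C_k$ have size at least $r+1$. Choose distinct $a_i,b_i\in C_i$ for each $i\in[k]$. For $\sigma\in\{-1,1\}^k$, define $x^\sigma\in\mathbb{R}^W$ by
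$$x^\sigma_{a_i}:=\tfrac1r+\sigma_i\varepsilon,\qquad x^\sigma_{b_i}:=\tfrac1r-\sigma_i\varepsilon,\qquad x^\sigma_v:=\tfrac1r\ \text{ for all other } v\in W.$$
Then $x^\sigma(C_i)=1$ for all $i$, and every entry is at least $\frac1{r+1}$. Hence $x^\sigma\in Q(\cK')$. By idealness, $x^\sigma$ is a convex combination of incidence vectors of minimal covers of $\cK'$, plus a nonnegative vector. The latter is zero, because the sets $C_i$ partition $W$, every cover meets each of them, and $x^\sigma(C_i)=1$.

Choose $\sigma$ uniformly at random, and then choose $X\in b(\cK')$ from a distribution with mean $x^\sigma$. Then $\Pr(a_i\in X\mid\sigma_i)=\frac1r+\sigma_i\varepsilon$, so $I(\sigma_i;X)\geq2\varepsilon^2$ by Lemma~\ref{bit}~(i). As the $\sigma_i$ are independent,
$$\ln|b(\cK')|\geq H(X)\geq I(\sigma;X)\geq\sum_{i=1}^kI(\sigma_i;X)\geq2k\varepsilon^2.$$
Finally, $b(\cK')$ is a minor of $b(\cK)$, so it has at most $N$ members.
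\end{cproof}

Since $r\geq2$, we have $\varepsilon\geq\frac{2}{3r^2}$. Claims~2 and~3 give $\ln N\geq\frac89\,m/r^8$. By Claim~1,
$$m\leq\tfrac98\,r^8\ln N\leq\tfrac{9\ln2}{8}\log^9N\leq\log^9N,$$
as required.\qed

\subsection{Proof of Theorem~\ref{blocker} (ii)}

Deltas are not covered by part (i), and we find them separately.

\begin{theorem}[Abdi, Cornu\'ejols and Pashkovich~\cite{ACP}]\label{delta}
Given the members of a clutter, one can decide in polynomial time whether it has a delta minor.
\end{theorem}

Let $\cC$ have ground set $V$, and let $m_0:=\log^9N$. If $\cC$ has a delta minor, report that it is non-ideal. Otherwise, consider every pair $(A,\mathcal{F})$ with $A\subseteq V$, $\mathcal{F}\subseteq\cC$ and $|A|,|\mathcal{F}|\leq m_0$. For each pair, form the minor with ground set $A$ obtained by contracting $(\bigcup\mathcal{F})-A$ and deleting all other elements outside $A$. Test it for deficiency by exhaustive search. Report that $\cC$ is non-ideal if one of these minors is deficient, and that it is ideal otherwise. This takes time $(nN)^{O(m_0)}$. By Remark~\ref{deficient}, a report of non-idealness is correct.

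Conversely, suppose $\cC$ is non-ideal and has no delta minor. Let $\cK=\cC\setminus I/J$ be an mni minor with ground set $A$. Let $m:=|A|$, and let $r$ be the minimum size of a member of $\cK$. Since $|\cK|+|b(\cK)|\leq N$, part (i) gives $m\leq m_0$. For each of the $m$ short members of $\cK$, choose a member of $\cC$ that avoids $I$ and meets $A$ in exactly that set. Let $\mathcal{F}$ consist of the chosen members, and let $\cK'$ be the minor formed for $(A,\mathcal{F})$.

All of $I$ is deleted in forming $\cK'$, so every member of $\cK'$ contains a member of $\cK$. It follows that the short members of $\cK$ are members of $\cK'$, and that $\cK'$ has no smaller member. Let $B$ be a cover of $\cK'$. Counting its incidences with the short members gives $r|B|\geq m$. Equality would mean that $B$ meets each short member exactly once. By the nonsingularity in Theorem~\ref{lehman}, this would force $\chi_B=\frac1r\1$, which is impossible as $r\geq2$. Thus $r\cdot\tau(\cK')>m$. So $\cK'$ is deficient, and the algorithm reports that $\cC$ is non-ideal.\qed

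\section{Future directions for research}\label{sec:future}

We showed that a cube-ideal set has a closure of polynomial size (Theorem~\ref{closure}), and deduced that idealness and the packing property of cuboids can be tested in polynomial time (Theorem~\ref{main}). For arbitrary clutters we obtained only a quasi-polynomial algorithm, with the size of the blocker counted in the input (Theorem~\ref{blocker}). Three problems remain.

The best exponent in Theorem~\ref{closure} lies between $3$ and $15$. Determining it would also lower the running time in Theorem~\ref{main}.

Our algorithm does not test the \emph{max-flow min-cut property}, which asks that the dual of $\min\{w^\top x:x\in Q(\cC)\}$ have an integral optimal solution for every nonnegative integral $w$. The Replication Conjecture predicts that this property is equivalent to the packing property (see~\cite{CGM}). With Theorem~\ref{main}~(ii), it would imply the following.

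\begin{CN}
The max-flow min-cut property of $\cuboid(S)$ can be tested in time polynomial in $n$ and $|S|$.
\end{CN}

Finally, it would be good to know whether Theorem~\ref{blocker}~(ii) can be improved to match Theorem~\ref{main}.

\begin{QU}
Given a clutter and its blocker, can one decide in polynomial time whether they are ideal?
\end{QU}

\end{document}
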